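\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}

\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\alg}{\textsc{Alg}}
\newcommand{\lazy}{\textsc{Lazy}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{A Short Analysis of the Lazy Algorithm for Open Online Dial-a-Ride}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Analysis of the Lazy Algorithm}
\institute{}
\maketitle

\begin{abstract}
In open online dial-a-ride, one server has to carry out transportation requests that are revealed over time, and to finish as early as possible.
Balig\'acs, Disser, Mosis, and Weckbecker showed that their algorithm $\lazy$ has competitive ratio $1+\varphi\approx2.618$ when its waiting parameter is the golden ratio~$\varphi$.
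We give a simpler proof, based on one dichotomy: before each schedule, either the server has time to return to the origin, or it can join the tour of the offline optimum halfway through.
One further estimate yields the tight ratios $2.457$ for general metric spaces and $2.366$ for the half-line, which were previously obtained by a considerably longer analysis.
\end{abstract}

\section{Introduction}

An instance of the online dial-a-ride problem consists of a metric space $(M,d)$ with an origin $O$, a capacity $c\in\N\cup\{\infty\}$, and a finite sequence $\sigma$ of requests.
A request $(a,b;t)$ has to be picked up in $a$, at its release time $t$ or later, and brought to $b$ without being put down on the way.
A single server leaves $O$ at time $0$, moves with at most unit speed, and holds at most $c$ requests at once.
An online algorithm steers the server without knowing of any request before its release.
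In the open variant, the cost $\alg(\sigma)$ of the algorithm is the time of the last delivery, wherever it takes place.

We write $\opt(\sigma)$ for the least cost that can be achieved with advance knowledge of $\sigma$, still respecting release times.
An algorithm is $\rho$-competitive if $\alg(\sigma)\leq\rho\cdot\opt(\sigma)$ for all $\sigma$, with no additive constant.
Its competitive ratio is the least such $\rho$.

\paragraph*{\textbf{our results.}}

Balig\'acs, Disser, Mosis, and Weckbecker~\cite{BDMW} introduced the algorithm $\lazy(\alpha)$.
It postpones each schedule until $\alpha$ times the current optimum, and it returns to the origin whenever this deadline permits.
We give a new, self-contained proof of their main theorem, in which $\varphi=\frac{1+\sqrt5}{2}$.

\begin{theorem}[\cite{BDMW}]\label{thm:main}
Fix any capacity $c\in\N\cup\{\infty\}$.
On general metric spaces, the competitive ratio of $\lazy(\varphi)$ for open online dial-a-ride equals $1+\varphi$.
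Already on the real line, the competitive ratio of $\lazy(\alpha)$ is at least $\max\{1+\alpha,\,2+2/(3\alpha)\}$ for each $\alpha\geq1$.
\end{theorem}

The difficulty lies in showing that no schedule is longer than the current optimum~$T$, although a schedule may begin far from the origin.
We only ask whether the previous schedule began before or after time $T/2$.
If it began before, the server has time to return to the origin.
If it began after, and the server did not return, then all unserved requests were released after $T/2$, so the optimum serves them in the second half of its tour.
The server stands on a point of this tour, and every such point is within distance $T/2$ of the position of the optimum at time $T/2$.
Hence the server can walk there and copy the second half.

The proof in~\cite{BDMW} bounds the lengths and the completion times of all schedules in a simultaneous induction.
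It distinguishes whether the optimum visits the server's position before or after its first new pickup, and in the latter case it needs a separate chain of estimates for the distance between these two points.
In our proof, the order in which the optimum serves requests plays no role, and that chain of estimates disappears.
The induction concerns lengths only, and the golden ratio enters in a single line at the end.
For the lower bound, we use the instances of~\cite{BDMW}.

The same dichotomy also makes it easy to determine the exact competitive ratio.
The following is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:tight}
For $\alpha\geq\frac{1+\sqrt3}{2}$ and any capacity, the competitive ratio of $\lazy(\alpha)$ equals $\max\{1+\alpha,\,2+2/(3\alpha)\}$ on general metric spaces and $1+\alpha$ on the half-line.
\end{theorem}

Two choices of $\alpha$ give the upper bounds of Balig\'acs, Disser, Soheil, and Weckbecker~\cite{BDSW}.

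\begin{corollary}[\cite{BDSW}]\label{cor:tight}
For $\alpha=\frac12+\sqrt{11/12}$, the competitive ratio of $\lazy(\alpha)$ is $1+\alpha\approx2.457$.
For $\alpha=\frac{1+\sqrt3}{2}$, its ratio on the half-line is $1+\alpha\approx2.366$.
\end{corollary}

\paragraph*{\textbf{related work.}}

The closest works are~\cite{BDMW} and~\cite{BDSW}.
The bound on the length of a schedule is due to~\cite{BDMW}, as are two of the ingredients we use to prove it: following a final part of the optimum's tour, and exploiting that the server could not return to the origin.
What we add is the choice of $T/2$ as the point of comparison.
The analysis in~\cite{BDSW} repeats the proof of the length bound from~\cite{BDMW} and continues with further cases for the order of service, using inequalities found with a factor-revealing linear program.
In one of these cases, it shows that a schedule starts in the origin by an estimate similar to our~\eqref{eq:home}, with the same threshold $\frac{1+\sqrt3}{2}$.
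It also singles out the two last deliveries that we compare in Section~\ref{sec:tight}.

Before $\lazy$, the best upper bounds were $2.70$ for general metric spaces, by Birx~\cite{Birx}, and $2.67$ for the line, by Birx et al.~\cite{BDS}, who also proved a lower bound of $2.05$ for all deterministic algorithms.
Lipmann~\cite{Lipmann} had stated the ratio $1+\varphi$ for the related algorithm Wait-or-Ignore, with a proof that is considered inconclusive in~\cite{BDMW}.
For open online TSP, where $a=b$ in every request, Bonifaci and Stougie~\cite{BS} gave an upper bound of $1+\sqrt2$, Bjelde et al.~\cite{Bjelde} a tight bound of $2.04$ on the line, and Balig\'acs et al.~\cite{BDT} an upper bound of $1.75$ on the half-line.
In the closed variant of dial-a-ride, where the server must finish in the origin, the best possible ratio on general metric spaces is~$2$~\cite{AKR,AFLST,FS}.

\section{Notation and description of the algorithm}

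We use the model of~\cite{BDMW}.
Release times are positive and distinct.
The server occupies a point of $M$ at every time and can travel from $x$ to $y$ in time $d(x,y)$.
By $\opt(t)$ we denote the optimum cost for the requests released up to and including time~$t$.
This function is non-decreasing, and $\opt(t)\geq t$ whenever $t$ is a release time.

For a set $R$ of released requests, $S(R,x)$ is a shortest schedule in which an empty server starts in $x$ and serves $R$.
It involves no waiting and ends with its last delivery.
Its length, which is also its duration, is $|S(R,x)|$.

Algorithm~\ref{alg:lazy} states $\lazy(\alpha)$ for $\alpha\geq1$.
In~\cite{BDMW}, its second rule is implemented by a waiting command that is reissued if $\opt(t)$ has grown in the meantime.
If both rules apply at the same time, the first one is applied first.
We call the condition in the first rule the \emph{test} at time~$t$.

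\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\lazy(\alpha)$, from~\cite{BDMW}}\label{alg:lazy}
\emph{when a request is released at time $t$:}\;
\If{the server can deliver its load and be in $O$ by time $\alpha\cdot\opt(t)$}{
  abandon the current activity, deliver the load, and return to $O$ as fast as possible\;
}
\BlankLine
\emph{when the server is neither returning nor following a schedule:}\;
stay at the current position $p$ until the time $t$ satisfies $t\geq\alpha\cdot\opt(t)$ and the set $R$ of released, unserved requests is non-empty\;
follow the schedule $S(R,p)$\;
\end{algorithm}

\section{Analysis of $\lazy$}\label{sec:upper}

This section proves the upper bound in Theorem~\ref{thm:main}, in the following form.

\begin{theorem}\label{thm:upper}
If $\alpha\geq\varphi$, then $\lazy(\alpha)$ is $(1+\alpha)$-competitive on every metric space and for every capacity.
\end{theorem}

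Fix a non-empty request sequence $\sigma$, and let $S_1,\dots,S_k$ be the schedules that the algorithm starts.
We write $S_i=S(R_i,p_i)$, denote its starting time by $t_i$, and set $T_i=\opt(t_i)$.
Every request is released by time $t_k$, so $\opt(\sigma)=T_k$ and $\lazy(\sigma)=t_k+|S_k|$.

Let $u_i$ be the last release time up to $t_i$.
For $i>1$ we have $u_i>t_{i-1}$, since otherwise $S_{i-1}$ would be completed and leave nothing to serve.
The definitions give
\begin{equation}\label{eq:basic}
u_i\;\leq\;\opt(u_i)\;=\;T_i\;\leq\;t_i/\alpha .
\end{equation}

Let $\gamma_i\colon[0,T_i]\to M$ be the tour of an optimum solution for the requests released up to $t_i$.
If no request of $R_i$ is released before time $s\in[0,T_i]$, then the server can serve $R_i$ by walking to $\gamma_i(s)$ and copying the optimum from there, skipping all other requests.
For such $s$, we therefore have
\begin{equation}\label{eq:join}
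|S_i|\;\leq\; d(p_i,\gamma_i(s))+T_i-s .
\end{equation}

The test at time $u_i$ determines where and when $S_i$ starts.

\begin{observation}\label{obs:start}
If the test at time $u_i$ succeeds, then $p_i=O$ and $t_i=\alpha T_i$.
If it fails, then $i>1$, the schedule $S_{i-1}$ is completed and ends in $p_i$, all requests of $R_i$ are released after $t_{i-1}$, and $t_i=\max\{\alpha T_i,\,t_{i-1}+|S_{i-1}|\}$.
\end{observation}

\begin{proof}
After time $u_i$, the server starts $S_i$ as soon as its current activity is over and time $\alpha T_i\geq u_i$ has come.
This gives the first statement.
A server that rests in $O$, or is returning there after a successful test, passes every test, because the deadline $\alpha\cdot\opt(t)$ never decreases and is at least $t$ at a release time~$t$.
So if the test at $u_i$ fails, then $i>1$ and no test has succeeded since the start of $S_{i-1}$.
Thus $S_{i-1}$ runs to its end and serves all requests left at time $t_{i-1}$, which gives the second statement.
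\qed
\end{proof}

We come to the main step.
Its assumption is equivalent to $\alpha\geq\frac{1+\sqrt3}{2}$ and holds in particular for $\alpha\geq\varphi$.

\begin{lemma}\label{lem:half}
Let $1+\frac1{2\alpha}\leq\alpha$.
Then $|S_i|\leq T_i$ for all $i$.
Moreover, if the test at time $u_i$ fails, then $t_{i-1}>T_i/2$.
\end{lemma}

\begin{proof}
We use induction on $i$.
If the test at $u_i$ succeeds, as it does for $i=1$, then $p_i=O$, and~\eqref{eq:join} with $s=0$ gives $|S_i|\leq T_i$.

Now let the test fail.
Then $p_i$ is the destination of a request released up to $t_{i-1}$, so both $\gamma_{i-1}$ and $\gamma_i$ visit $p_i$.
In particular, $d(p_i,O)\leq T_{i-1}$, and by induction also $|S_{i-1}|\leq T_{i-1}$.
Suppose that $t_{i-1}\leq T_i/2$.
By~\eqref{eq:basic}, both of these lengths are then at most $T_i/(2\alpha)$.
At time $u_i$, the server could therefore finish $S_{i-1}$, if it has not done so yet, and reach the origin by time
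\begin{equation}\label{eq:home}
\max\{u_i,\;t_{i-1}+|S_{i-1}|\}+d(p_i,O)\;\leq\;T_i+\frac{T_i}{2\alpha}\;\leq\;\alpha T_i .
\end{equation}
This contradicts the failure of the test, so $t_{i-1}>T_i/2$.

Consequently, all requests of $R_i$ are released after $T_i/2$.
Since $\gamma_i$ visits $p_i$ at some time in $[0,T_i]$, we have $d(p_i,\gamma_i(T_i/2))\leq T_i/2$.
Now~\eqref{eq:join} with $s=T_i/2$ gives $|S_i|\leq T_i$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
The assumption $\alpha\geq\varphi$ means that $1+1/\alpha\leq\alpha$.
If $k>1$, then Lemma~\ref{lem:half}, inequality~\eqref{eq:basic}, and $t_{k-1}<u_k\leq T_k$ yield
\[
t_{k-1}+|S_{k-1}|\;\leq\;(1+1/\alpha)\,t_{k-1}\;\leq\;\alpha T_k .
\]
Hence $t_k=\alpha T_k$ in both cases of Observation~\ref{obs:start}.
By Lemma~\ref{lem:half}, the algorithm finishes at time $t_k+|S_k|\leq(1+\alpha)T_k$.
\qed
\end{proof}

\section{Lower bound for $\lazy$}\label{sec:lower}

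We now verify the lower bound in Theorem~\ref{thm:main}.
Up to small changes in the times and positions, the two instances are those of~\cite{BDMW}.
They lie on the real line with $O=0$.

\begin{proposition}\label{prop:lower}
For $\alpha\geq1$ and any capacity, the competitive ratio of $\lazy(\alpha)$ on the line is at least $\max\{1+\alpha,\,2+2/(3\alpha)\}$.
\end{proposition}

\begin{proof}
For the single request $(1,1;1)$, the optimum is $1$, while the algorithm leaves the origin at time $\alpha$ and finishes at time $1+\alpha$.
We may thus assume that $2+2/(3\alpha)>1+\alpha$, that is, $3\alpha+2>3\alpha^2$.

For small $\epsilon>0$, release $(0,1;\epsilon)$ and $(0,-1;2\epsilon)$.
Since $\opt(\epsilon)=1+\epsilon$ and $\opt(2\epsilon)=3+\epsilon$, the first schedule starts at time $t=\alpha(3+\epsilon)$.
For some $x\in\{-1,1\}$, it carries one request straight to $-x$ and then ends in $x$ at time $t+3$.
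At time $t+2\epsilon$, release a third request whose start and destination are both $y=-(t-2)x$.

An offline server can leave the origin at time $2\epsilon$, deliver the request for $x$, and then walk straight to $y$.
It serves the request for $-x$ on the way, because $t-2\geq1$, and it arrives at time $t+2\epsilon$.
So the optimum is $t+2\epsilon$.

When the third request appears, the online server is carrying a request to $-x$ and cannot be back in the origin with this delivered before time $t+2$.
As $\epsilon\to0$, we have $t+2\to3\alpha+2$ and $\alpha(t+2\epsilon)\to3\alpha^2$, so the test fails for small~$\epsilon$.
The server thus completes its schedule in $x$ and needs another $|x-y|=t-1$ time units.
The ratio is at least
\[
\frac{(t+3)+(t-1)}{t+2\epsilon}\;\longrightarrow\;2+\frac{2}{3\alpha}\qquad(\epsilon\to0),
\]
as claimed.
\qed
\end{proof}

Theorem~\ref{thm:upper} for $\alpha=\varphi$ and Proposition~\ref{prop:lower} together prove Theorem~\ref{thm:main}.

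\section{Matching upper bound for $\lazy$}\label{sec:tight}

For $\alpha<\varphi$, the last schedule may start later than $\alpha\cdot\opt(\sigma)$.
We show that it is then short enough to make up for the delay.
The half-line is $\R_{\geq0}$ with $O=0$.

\begin{proposition}\label{prop:tight}
Let $\alpha\geq\frac{1+\sqrt3}{2}$.
Then $\lazy(\alpha)$ is $\max\{1+\alpha,\,2+\beta/\alpha\}$-competitive, where $\beta=2/3$ for general metric spaces and $\beta=1/2$ for the half-line.
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{sec:upper} and abbreviate $T=T_k$, $\gamma=\gamma_k$, and $p=p_k$.
If $t_k=\alpha T$, we are done by Lemma~\ref{lem:half}.
Otherwise, by Observation~\ref{obs:start}, the schedule $S_{k-1}$ ends in $p$ at time $t_k=t+L$, where $t=t_{k-1}$ and $L=|S_{k-1}|$, and all requests of $R_k$ are released after~$t$.
Lemma~\ref{lem:half} and~\eqref{eq:basic} give $\alpha L\leq t\leq T$.
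We claim that
\begin{equation}\label{eq:gain}
d(p,\gamma(t))\;\leq\;T-(1-\beta)L .
\end{equation}
This suffices, since~\eqref{eq:join} with $s=t$ then yields
\[
t+L+|S_k|\;\leq\;T+L+d(p,\gamma(t))\;\leq\;2T+\beta L\;\leq\;(2+\beta/\alpha)\,T .
\]

Let $r$ be the request that $S_{k-1}$ delivers last, and let $\tau$ be the time at which the optimum delivers $r$, so that $\gamma(\tau)=p$.
If $\tau\geq(1-\beta)L$, then $\tau$ and $t$ both lie in $[(1-\beta)L,\,T]$, and~\eqref{eq:gain} follows.

Now let $\tau<(1-\beta)L$.
Then $d(O,p)<(1-\beta)L$, and $r$ is released before $L/2\leq T_{k-1}/2$.
By Observation~\ref{obs:start} and the second part of Lemma~\ref{lem:half}, the test at time $u_{k-1}$ cannot have failed, so $S_{k-1}$ starts in the origin.
Let $q$ be the point where the optimum makes its last delivery from $R_{k-1}$.
As $S_{k-1}$ is a shortest schedule for $R_{k-1}$ from $O$, this delivery takes place at a time in $[L,T]$.
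Since also $t\in[L,T]$, we get $d(q,\gamma(t))\leq T-L$.
To obtain~\eqref{eq:gain}, it remains to show $d(p,q)\leq\beta L$.

The schedule $S_{k-1}$ leads from $O$ through $q$ to $p$, so $d(O,q)+d(q,p)\leq L$.
For general metric spaces, this gives
\[
2\,d(p,q)\;\leq\;d(p,O)+d(O,q)+d(q,p)\;\leq\;L/3+L\;=\;2\beta L .
\]
On the half-line, either $q\leq p$ and $p-q\leq p<L/2$, or $q>p$ and $2(q-p)\leq q+(q-p)\leq L$.
\qed
\end{proof}

For general metric spaces, Propositions~\ref{prop:lower} and~\ref{prop:tight} match.
On the half-line, we have $2+1/(2\alpha)\leq1+\alpha$ for $\alpha\geq\frac{1+\sqrt3}{2}$, and the request $(1,1;1)$ shows that the ratio $1+\alpha$ is attained.
This proves Theorem~\ref{thm:tight}.
Corollary~\ref{cor:tight} follows because $2+2/(3\alpha)=1+\alpha$ for $\alpha=\frac12+\sqrt{11/12}$.

\begin{thebibliography}{11}

\bibitem{AKR}
Ascheuer, N., Krumke, S.O., Rambau, J.:
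Online dial-a-ride problems: Minimizing the completion time.
In: Proceedings of STACS (2000)

\bibitem{AFLST}
Ausiello, G., Feuerstein, E., Leonardi, S., Stougie, L., Talamo, M.:
Algorithms for the on-line travelling salesman.
Algorithmica \textbf{29} (2001)

\bibitem{BDMW}
Balig\'acs, J., Disser, Y., Mosis, N., Weckbecker, D.:
An improved algorithm for open online dial-a-ride.
In: Proceedings of WAOA (2022). arXiv:2210.13854

\bibitem{BDSW}
Balig\'acs, J., Disser, Y., Soheil, F., Weckbecker, D.:
Tight analysis of the lazy algorithm for open online dial-a-ride.
In: Proceedings of WADS (2023). arXiv:2210.13850

\bibitem{BDT}
Balig\'acs, J., Disser, Y., Thelen, L.:
Improved bounds for online TSP on the half-line.
In: Proceedings of SWAT (2026). arXiv:2611.24385

\bibitem{Birx}
Birx, A.:
Competitive analysis of the online dial-a-ride problem.
Ph.D. thesis, TU Darmstadt (2020)

\bibitem{BDS}
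Birx, A., Disser, Y., Schewior, K.:
Improved bounds for open online dial-a-ride on the line.
Algorithmica \textbf{85} (2023). arXiv:1907.02858

\bibitem{Bjelde}
Bjelde, A., Hackfeld, J., Disser, Y., Hansknecht, C., Lipmann, M., Mei{\ss}ner, J., Schl\"oter, M., Schewior, K., Stougie, L.:
Tight bounds for online TSP on the line.
ACM Transactions on Algorithms \textbf{17} (2020)

\bibitem{BS}
Bonifaci, V., Stougie, L.:
Online $k$-server routing problems.
Theory of Computing Systems \textbf{45} (2009)

\bibitem{FS}
Feuerstein, E., Stougie, L.:
On-line single-server dial-a-ride problems.
Theoretical Computer Science \textbf{268} (2001)

\bibitem{Lipmann}
Lipmann, M.:
On-line routing.
Ph.D. thesis, TU Eindhoven (2003)

\end{thebibliography}
\end{document}
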